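\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\title{The convergence problem for Joyce's generating functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IN}{\mathbb N}
\newcommand{\IP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\bm}{\mathbf m}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\DT}{\operatorname{DT}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\val}{\operatorname{val}}
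\newcommand{\Av}{\operatorname{Av}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\db}{\bar\partial}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{abstract}
Let $f$ be Joyce's generating function for the Donaldson--Thomas invariants
of a 3--Calabi--Yau triangulated category. Its coefficients are infinite sums,
obtained by inverting a Stokes map, and Joyce asked whether they converge.
We show that some of these sums have unbounded terms as soon as the BPS
invariants are integral and two BPS classes have non--zero Euler pairing. For
a quiver with generic potential, the terms can be collected into power series.
We show that these have a common polydisc of convergence if, and only if,
every component of the quiver is a point, a single arrow or an oriented
triangle. Divergence is caused by resonances of a birational monodromy map.
In the three exceptional cases this map is integrable.
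\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}

Let $\Gamma$ be a lattice with an integral skew--symmetric form, and equip
its group algebra with the Poisson bracket
\begin{equation}\label{eq:bracket}
[x^\alpha,x^\beta]=\pr{\alpha}{\beta}\,x^{\alpha+\beta}.
\end{equation}
When $\Gamma$ is the charge lattice of a 3--Calabi--Yau category, a stability
condition provides a central charge $Z\colon\Gamma\to\C$ and Donaldson--Thomas
invariants $\DT(\alpha)$. Put $\epsilon_\alpha=\pm\DT(\alpha)x^\alpha$, with
signs as in \ref{ss:BPS}. Joyce \cite{Joyce} assembled such invariants into
generating functions $f^\alpha$, given by
\begin{equation}\label{eq:Joyce}
f^\alpha x^\alpha=\sum_{n\geq1}\ \sum_{\alpha_1+\cdots+\alpha_n=\alpha}
J_n(Z(\alpha_1),\ldots,Z(\alpha_n))\,
\epsilon_{\alpha_1}\cdots\epsilon_{\alpha_n}.
\end{equation}
This is a Lie series, and the $J_n$ are universal functions whose jumps cancel
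the wall--crossing of the invariants. Bridgeland and Toledano Laredo
\cite{BTL1,BTL2} recognised \eqref{eq:Joyce} as the inverse of a Stokes map:
$f=\sum f^\alpha x^\alpha$ is the residue of the connection
\begin{equation}\label{eq:nabla}
\nabla=d-\left(\frac{Z}{t^2}+\frac{f}{t}\right)dt
\end{equation}
whose Stokes factors are prescribed by the $\epsilon_\alpha$.

\subsection{}

For an abelian category of finite length, the sum \eqref{eq:Joyce} is finite.
For a triangulated category, the shift functor forces $\DT(-\alpha)=\DT(\alpha)$
and the sum is infinite. The problem of its convergence was raised in
\cite[\S5]{Joyce}. A positive answer would construct, directly from the
counting invariants, the geometric structure which is expected to exist on
spaces of stability conditions.

The closest earlier work is that of Barbieri and Stoppa \cite{BS}, which
builds on \cite{FGS,GMN}. They turned the $f^\alpha$ into formal power series in
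auxiliary variables $s_i$, one for each simple object of a heart, so that
\eqref{eq:Joyce} is the value at $s_i=1$. They proved convergence for a
non--holomorphic deformation of these series when a scale parameter is large.
Joyce's functions are the limit in which that parameter tends to zero, and
\cite[\S2.2]{BS} records that no example was known in which the infinite sums
converge. Later work has gone around the series by posing a non--linear
Riemann--Hilbert problem \cite{Br1,Br2}, which was studied for the $A_2$ quiver
in \cite{BM}. The convergence of the inverse Stokes series is discussed again
in \cite[\S6]{Br2}.

\subsection{}

Our first result, Theorem \ref{th:terms}, answers Joyce's question in the
negative. Assume that the BPS invariants are integers, and that two BPS classes
have non--zero pairing. We show that, for every $C>0$, there is a class
$\alpha$ such that \eqref{eq:Joyce} contains terms of arbitrarily large length
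$n$ and of modulus greater than $C^n$. That sum therefore {\it diverges in
every order of summation}. If all the pairings vanish, then so do all terms
with $n\geq2$.

\subsection{}

This leaves room for cancellations between the terms which are collected in
the power series of \cite{BS}. Our main result, Theorem \ref{th:main},
determines when these suffice. Let $Q$ be a quiver without loops or 2--cycles,
with a generic potential. Then the series $f^\alpha(s)$ converge on a common
polydisc, however small, {\it if and only if every connected component of
$Q$ is $A_1$, $A_2$ or the oriented triangle}.

In these cases the whole of $f$ converges for small $s$, to a holomorphic
function near the compact torus $|x^\alpha|=1$. As far as we know, the last
two are the first convergent examples with non--commuting Stokes factors.
For every other quiver, including $A_3$ and the Kronecker quiver, there
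are classes $\alpha$ for which $f^\alpha(s)$ has an arbitrarily small
polyradius of convergence.

\subsection{}

Even for $A_2$ and the triangle, the convergence of $f$ does not extend to the
unit polydisc (Theorem \ref{th:unit}). For these two quivers we do not decide
whether each $f^\alpha(s)$, taken on its own, converges there. We also stress
that our results concern the series \eqref{eq:Joyce}. They do not exclude
constructions by other means, such as that of \cite{BM}.

\subsection{}

The proofs compare $f$ with the logarithm $2\pi ih$ of the monodromy $M$ of
$\nabla$. In the cases which matter, $M$ is a birational map which deforms the
square of the cluster Donaldson--Thomas transformation. The series $f$ and $h$
are formally conjugate, but convergence need not survive a formal conjugation,
so each direction requires an argument.

If $h$ converges, we recover $f$ from an integral equation, which is a
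$\db$--variant of that of Gaiotto, Moore and Neitzke \cite{GMN}. For the
triangle, $h$ converges because $M$ has a first integral. On setting one
parameter to zero, this becomes the known integral of the Lyness recurrence
\cite{Ly} with coefficients of period two \cite{JKN}. Other integrable
deformations of periodic cluster maps were found by Hone and Kouloukas
\cite{HK}.

Conversely, we expand $M$ around a twist map, and show that a small divisor in
$h$ produces a singularity in an individual coefficient $f^\alpha$. If there
are no such divisors, $M$ has curves of periodic points, and these are ruled
out by a valuation argument. The use of resonances goes back to Poincar\'e
\cite{Po}, and the last step is a form of the singularity confinement test of
\cite{GRP}.

\subsection{}

The paper is laid out as follows. Section \ref{se:Stokes} recalls what we need
from \cite{BTL2}, and Section \ref{se:results} states our results. The
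remaining sections contain the proofs. Section \ref{se:resonances} relates the
poles of $h$ to the singularities of $f$. Section \ref{se:divergence} deduces
the divergence statements, and Section \ref{se:convergence} treats the
exceptional quivers. In Section \ref{se:unit}, we compute an invariant of the
Hessian of $f$ in closed form and prove Theorem \ref{th:unit}.


\section{Stokes data and monodromy}\label{se:Stokes}

In this section, we specialise the results of \cite{BTL2} to pronilpotent Lie
algebras, and rewrite the Riemann--Hilbert problem for $\nabla$ as a
$\db$--equation.

\subsection{Stokes data}\label{ss:data}

Let $\g=\prod_{n\geq1}\g^n$ be a Lie algebra such that
$[\g^m,\g^n]\subset\g^{m+n}$. We assume that each $\g^n$ is
finite--dimensional, and is graded by $\Gamma$ compatibly with the bracket.
Set $G=\exp(\g)$. The central charge $Z$ acts on the component of weight
$\alpha$ as multiplication by $Z(\alpha)$. Every truncation of
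$G\rtimes\Hom(\Gamma,\C^*)$ is an affine algebraic group, and $Z$ is a
semisimple element of its Lie algebra. Limits, integrals and holomorphy of
functions of $t$ with values in $\g$ or $G$ are understood degree by degree.

Let $\epsilon=\sum\epsilon_\alpha\in\g$. We assume that, for some
$0<\eta<\pi/4$, every weight $\alpha$ of $\epsilon$ satisfies
\[Z(\alpha)\in\Sigma\cup-\Sigma,\qquad
\Sigma=\{z\in\C^*:2\eta\leq\arg z\leq\pi-2\eta\}.\]
For a ray $\ell\subset\C^*$, put $S_\ell=\exp(\sum_{Z(\alpha)\in\ell}\epsilon_\alpha)$.
Let $S_\pm$ be the product, in clockwise order, of the $S_\ell$ with
$\ell\subset\pm\Sigma$,\footnote{Our $S_-$ is the inverse of the multiplier so
denoted in \cite{BTL2}.} and set
\[M=S_-S_+,\qquad h=\frac{1}{2\pi i}\log M\in\g.\]

\subsection{The inverse Stokes map}\label{ss:BTL}

On each truncation of $\g$, the series for the Stokes map and for its inverse
are polynomials, and are therefore inverse to each other everywhere. Theorems
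2.5, 4.7 and 4.8 of \cite{BTL2} thus give the following.

\begin{thm}[Bridgeland--Toledano Laredo]
The series \eqref{eq:Joyce} is a Lie series. Its sum is the unique element
$f\in[Z,\g]$ for which the connection \eqref{eq:nabla} has Stokes factors
$S_\ell$.
\end{thm}

In particular, $f$ is unchanged by a rotation of $Z$, and its formation commutes
with Lie homomorphisms which preserve both gradings.

Write $\theta=\arg t$. Since $S_\ell=1$ outside $\pm\Sigma$, the canonical
solutions of $\nabla$ patch to two solutions $Y_\pm$ on the universal cover of
$\C^*$, with values in $Ge^{-Z/t}$. They satisfy
\begin{equation}\label{eq:jumps}
Y_+(t)=Y_-(t)S_+,\qquad Y_-(t)=Y_+(e^{-2\pi i}t)S_-,
\end{equation}
and $Y_\pm e^{Z/t}\to1$ as $t\to0$ in the sectors $|\theta|\leq\pi/2+\eta$ and
$|\theta-\pi|\leq\pi/2+\eta$ respectively.

\subsection{Behaviour at infinity}\label{ss:infinity}

At infinity, $\nabla$ has a simple pole with nilpotent residue. There is
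therefore a unique $H$, holomorphic on $\IP^1\setminus\{0\}$ and with
$H(\infty)=1$, such that $H(t)t^f$ is a solution. Write
\begin{equation}\label{eq:connection matrix}
Y_+(t)=H(t)\,t^f\,C,\qquad C\in G.
\end{equation}
By \eqref{eq:jumps}, $Y_+(e^{2\pi i}t)=Y_+(t)M$, so that $M=C^{-1}e^{2\pi if}C$.
It follows that $P=Y_+t^{-h}=HC$ is holomorphic on $\IP^1\setminus\{0\}$, and that
\begin{equation}\label{eq:f and h}
f=\Ad(P(\infty))\,h.
\end{equation}

\subsection{Model solutions}\label{ss:model}

Fix $R>0$, and write $\db=\partial/\partial\bar t$.

\begin{defn}
A {\it model solution} is a smooth function $N$ on the universal cover of
$\C^*$, with values in $Ge^{-Z/t}$, such that $N(e^{2\pi i}t)=N(t)M$, the
function $Nt^{-h}$ is holomorphic for $2R<|t|\leq\infty$, and $Y_+N^{-1}\to1$
as $t\to0$.
\end{defn}

Given a model solution, $U=Y_+N^{-1}$ is a continuous map $\IP^1\to G$, and
\begin{equation}\label{eq:dbar}
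U(0)=1,\qquad \db U=UB,\qquad\text{where}\quad B=-(\db N)N^{-1}.
\end{equation}
We shall recover $U$ from $B$ by the Cauchy transform. Suppose that a function
$u$ is continuous on $\IP^1$, smooth on $\C^*$ and zero at $0$, and that $\db u$ is
bounded and supported in $|t|\leq2R$. Then, by Liouville's theorem,
\begin{equation}\label{eq:Cauchy}
u(t)=\frac1\pi\int_\C\db u(w)\left(\frac1{t-w}+\frac1w\right)dA(w).
\end{equation}
The integral operator in \eqref{eq:Cauchy} is bounded from $L^\infty(|w|\leq2R)$ to
$C(\IP^1)$.

Our model solutions will be written down for $0\leq\theta\leq2\pi$, using
three smooth monotone functions. The function $\chi(|t|)$ equals $1$ for
$|t|\leq R$ and $0$ for $|t|\geq2R$. The functions $\chi_\pm(\theta)$ rise from
$0$ to $1$ on the intervals
\[I_+=[\pi/2-\eta,\pi/2+\eta],\qquad I_-=I_++\pi,\]
and are constant on either side. Note that $\db\chi_\pm=O(1/|t|)$, whereas
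\begin{equation}\label{eq:decay}
|e^{-z/t}|\leq e^{-|z|\sin\eta/|t|}\qquad\text{for $z\in\pm\Sigma$ and $\theta\in I_\pm$.}
\end{equation}


\section{The generating functions}\label{se:results}

We now formulate the two versions of the convergence problem, and state our
answers to them.

\subsection{BPS structures}\label{ss:BPS}

An {\it integral BPS structure} on $(\Gamma,Z)$ is a function
$\Omega\colon\Gamma\to\IZ$ such that $\Omega(-\alpha)=\Omega(\alpha)$, and
$\Omega(\alpha)=0$ whenever $Z(\alpha)=0$.\footnote{The definition in
\cite{Br1} also imposes the support property, which we shall not need.} It is
{\it coupled} if $\Omega(\alpha)\Omega(\beta)\pr{\alpha}{\beta}\neq0$ for some
$\alpha,\beta$. Set
\[\DT(\alpha)=\sum_{k\geq1,\ k|\alpha}\frac{\Omega(\alpha/k)}{k^2},\qquad
\epsilon_\alpha=-\sigma(\alpha)\DT(\alpha)\,x^\alpha.\]
Here $\sigma\colon\Gamma\to\{\pm1\}$ satisfies
$\sigma(\alpha+\beta)=(-1)^{\pr{\alpha}{\beta}}\sigma(\alpha)\sigma(\beta)$. Its
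only role is to convert the signed bracket of \cite{JS,KS} into
\eqref{eq:bracket}.

Let $\bm$ be a multiset of $|\bm|=n$ classes with non--zero invariants and with
sum $\alpha$. The terms of \eqref{eq:Joyce} indexed by the orderings of $\bm$ add
up to a Lie polynomial, and hence to a multiple $F(\bm)x^\alpha$ of $x^\alpha$.
Joyce's function $f^\alpha$ is the formal sum of these numbers $F(\bm)$.

\subsection{Divergence of Joyce's sums}\label{th:terms}

The following is proved in \ref{ss:proof terms}.

\begin{thm}
Let $\Omega$ be an integral BPS structure.
\begin{enumerate}
\item If $\Omega$ is not coupled, then $F(\bm)=0$ whenever $|\bm|\geq2$.
\item If $\Omega$ is coupled then, for every $C>0$, there are a class $\alpha$
and infinitely many multisets $\bm$ with sum $\alpha$, each containing at most
three distinct classes, such that $|F(\bm)|>C^{|\bm|}$.
\end{enumerate}
\end{thm}

\begin{remark}
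The multisets in (2) have at most $3^{|\bm|}$ orderings. The terms therefore
remain unbounded if $f^\alpha$ is written as a sum of numbers indexed by
sequences $(\alpha_1,\ldots,\alpha_n)$, as in \cite[\S2.2]{BS}.
\end{remark}

\subsection{Quivers}\label{ss:quivers}

Let $Q$ be a finite quiver with vertex set $I$, without loops or 2--cycles,
and equipped with a potential. The lattice $\Gamma=\IZ^I$ has a basis
$\gamma_i$ given by the simple representations, and carries the Euler form.
Thus $|\pr{\gamma_i}{\gamma_j}|$ is the number of arrows joining $i$ and $j$. We
take $\sigma(\gamma_i)=-1$, write $x_i=x^{\gamma_i}$, and let $Z$ be any central
charge with all $Z(\gamma_i)$ in the open upper half--plane.

By the {\it oriented triangle} we mean the cyclic quiver with three vertices and
three arrows. We call the potential {\it generic} if it contains, with non--zero
coefficient, the 3--cycle of every component of $Q$ which is an oriented
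triangle.

Let $\g$ be the Lie algebra of formal series
\[\xi=\sum\xi_{d,\alpha}\,s^dx^\alpha,\qquad
d\in\IN^I\setminus\{0\},\quad |\alpha_i|\leq d_i,\]
in central variables $s_i$, graded by $|d|=\sum d_i$ and by $\alpha$. Put
$s^\alpha=\prod s_i^{|\alpha_i|}$. Following \cite{BS}, we replace
$\epsilon_\alpha$ by
\[\epsilon_\alpha=-\sigma(\alpha)\DT(\alpha)\,s^\alpha x^\alpha.\]
Here $\DT(\alpha)=\DT(-\alpha)$ counts semistable nilpotent representations of the
Jacobi algebra if $\alpha\in\IN^I$, and is zero if $\pm\alpha\notin\IN^I$. Section
\ref{se:Stokes} now provides $f=\sum f^\alpha(s)x^\alpha$ and $h$ in $\g$. Note
that $S_-=\iota(S_+)$, where $\iota(x^\alpha)=x^{-\alpha}$.

For non--zero $\beta\in\pm\IN^I$, let $E_\beta=\exp(-\Li_2(-s^\beta x^\beta))\in G$, so that
\begin{equation}\label{eq:E}
\Ad(E_\beta)\,x^\alpha=x^\alpha(1+s^\beta x^\beta)^{\pr{\beta}{\alpha}}.
\end{equation}
We use only the following properties of the invariants. They are standard
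consequences of the definitions and of the wall--crossing formula, by which $S_+$ is
independent of $Z$ \cite{JS,Ke,KS,Re}.
\begin{enumerate}
\item[(Q1)] If $\alpha$ is supported on a full subquiver, then $\DT(\alpha)$ is the
invariant of that subquiver. It vanishes unless $\alpha$ is supported on a single
component of $Q$.
\item[(Q2)] If $Q$ is acyclic, and its vertices are numbered so that
$\pr{\gamma_i}{\gamma_j}\geq0$ for $i<j$, then $S_+=E_{\gamma_1}\cdots E_{\gamma_n}$.
\item[(Q3)] If $Q$ is the oriented triangle with generic potential, and
$\pr{\gamma_1}{\gamma_2}=\pr{\gamma_2}{\gamma_3}=\pr{\gamma_3}{\gamma_1}=1$, then
$S_+=E_{\gamma_1}E_{\gamma_2}E_{\gamma_1+\gamma_3}E_{\gamma_3}$.
\end{enumerate}
In (Q2) and (Q3), the factors correspond to the representations which are
stable when the phases of $Z(\gamma_1),Z(\gamma_2),\ldots$ decrease.

\subsection{Classification of the convergent cases}\label{th:main}

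Call $\xi\in\g$ {\it convergent} if $|\xi_{d,\alpha}|\leq C^{|d|}$ for some $C$.
Equivalently, $\xi$ is the Taylor series in $s$ of a function holomorphic near
$\{s=0,\,|x_i|=1\}$. It is then holomorphic near $\{0\}\times X$ for every compact
$X\subset(\C^*)^I$.

\begin{thm}
Let $Q$ be a quiver with generic potential, and $Z$ a central charge as in
\ref{ss:quivers}. The following are equivalent.
\begin{enumerate}
\item There is a $\rho>0$ such that every $f^\alpha(s)$ converges on the
polydisc $|s_i|<\rho$.
\item The generating function $f$ is convergent.
\item The logarithm of the monodromy $M$ is convergent.
\item Every connected component of $Q$ is $A_1$, $A_2$ or the oriented triangle.
\end{enumerate}
\end{thm}

Clearly (2) implies (1). We show in Section \ref{se:divergence} that each of (1)
and (3) implies (4), whatever the potential, and in Section \ref{se:convergence}
that (4) implies (3) and (2). Note that no bound uniform in $\alpha$ is assumed
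in (1).

\subsection{The unit polydisc}\label{th:unit}

The next result is proved in Section \ref{se:unit}. Its second part concerns
summation by total dimension, that is the restriction of $f$ to $s_1=s_2$.

\begin{thm}\hfill
\begin{enumerate}
\item If $Q$ has at least one arrow, the coefficients $f_{d,\alpha}$ are unbounded.
\item If $Q$ has two vertices and $m\geq3$ arrows, the sums
$\sum_{|d|=n}f_{d,\alpha}$ are unbounded as $n$ and $\alpha$ vary.
\end{enumerate}
\end{thm}


\section{Resonances}\label{se:resonances}

In this section, we consider Stokes data in which a single class occurs together
with its negative. The components of $h$ are then meromorphic functions, and we
show that certain of their poles are detected by the coefficients of $f$.

\subsection{One--sided Stokes data}\label{ss:one-sided}

Let $\Gamma$ have a basis $\gamma,\beta_1,\ldots,\beta_p$ such that
$\pr{\gamma}{\beta_i}=m\geq1$ for all $i$. Write $x=x^\gamma$ and $y_i=x^{\beta_i}$, and
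identify $\lambda\in\IN^p$ with $\sum\lambda_i\beta_i$. Let $s$ be a single central
variable, and $\g$ the completed span of the monomials $s^dx^jy^\lambda$ with
$|j|\leq d$ and degree $d+|\lambda|\geq1$. We write its elements as
$\xi=\sum_\lambda\xi_\lambda(s,x)y^\lambda$. Those with $\xi_0=0$ form an ideal $\n$,
which is complemented by the abelian subalgebra of series in $s,x$.

Let $L(z)$ be either $z$ or $-\Li_2(-z)$. We assume that $z_0=Z(\gamma)$ lies in
$\Sigma$, and that
\[S_\pm=S^0_\pm\exp(\xi^\pm),\qquad S^0_\pm=\exp L(sx^{\pm1}),\qquad\xi^\pm\in\n.\]
We assume further that $\xi^\pm_\lambda$ is a holomorphic function of $sx^{\pm1}$ on
the unit disc, and is zero unless $Z(\lambda)\in\pm\Sigma$.

Then $h_0=f_0=(L(sx)+L(s/x))/2\pi i$, and $\ad(h_0)$ multiplies the coefficient of
$y^\lambda$ by
\[\mu_\lambda=m|\lambda|\,\nu,\qquad\text{where}\quad\nu(s,x)=x\,\partial_xh_0.\]

\begin{lemma}
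Let $|s|<1$ and $|x|=1$. If $\nu(s,x)$ is real and non--zero, then $s$ is real and
$\partial_s\nu\neq0$. If $s\neq0$ is real, then $\nu(s,\cdot)$ is real and non--constant
on the unit circle, with critical values $\pm s/\pi$ if $L(z)=z$, and
$\pm\arcsin(s)/\pi$ otherwise.
\end{lemma}
\begin{proof}
Put $x=e^{i\phi}$. If $L(z)=z$, then $\pi\nu=s\sin\phi$. Otherwise,
$2\pi i\nu=\log(1+sx)-\log(1+s/x)$, so that $|\operatorname{Re}\nu|<1/2$ and
$\sin\pi\nu=s\sin(\phi-\pi\nu)$. The claims follow from these identities and
their derivatives.
\end{proof}

\subsection{Poles of $h$ and singularities of $f$}\label{pr:poles}

Let $0<\rho<1$. We say that a series in $s$, whose coefficients are Laurent
polynomials in $x$, is {\it $\rho$--regular} if it is the Taylor series of a function
holomorphic near the compact set
\[X_\rho=\{|s|\leq\rho,\ |x|=1\}.\]

\begin{prop}
Let $\lambda\neq0$ and $\mu=\mu_\lambda$. Assume that $h_{\lambda'}$ is
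$\rho$--regular whenever $|\lambda'|<|\lambda|$.
\begin{enumerate}
\item There is a $\rho$--regular $g$ such that
$h_\lambda=\mu g/(1-e^{-2\pi i\mu})$. Thus $h_\lambda$ is meromorphic near $X_\rho$,
with poles only where $\mu\in\IZ\setminus\{0\}$.
\item Suppose that, for some $\rho_0>\rho$, the coefficient of every power of $x$ in
$f_\lambda$ converges for $|s|<\rho_0$. Then $h_\lambda$ is holomorphic at every
point of $X_\rho$ where $\mu$ is a positive integer.
\end{enumerate}
\end{prop}

The proof occupies the rest of this section.

\subsection{Proof of (1)}\label{ss:Magnus}

For $\tau\in\C$, write $e^{-\tau h_0}e^{\tau h}=\exp\omega(\tau)$, with $\omega(\tau)\in\n$.
The right logarithmic derivative of this function of $\tau$ is
$\sum_{\lambda'\neq0}e^{-\tau\mu_{\lambda'}}h_{\lambda'}y^{\lambda'}$. Integrating gives
\begin{equation}\label{eq:Magnus}
\omega_\lambda(\tau)=\frac{1-e^{-\tau\mu}}{\mu}\,h_\lambda+\cdots,
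\end{equation}
where the dots stand for finitely many iterated integrals of brackets of the
summands with $|\lambda'|<|\lambda|$. These are $\rho$--regular, and entire in $\tau$.
On the other hand,
\[\exp\omega(2\pi i)=(S^0_-S^0_+)^{-1}M=
\exp\big(\Ad(S^0_+)^{-1}\xi^-\big)\exp(\xi^+),\]
so $\omega_\lambda(2\pi i)$ is holomorphic for $|sx^{\pm1}|<1$. This proves (1).

\subsection{The abelian solution}\label{ss:abelian}

Choose $\rho<\rho'<\rho_0$ and $\delta>0$ with $\rho'e^{3\delta}<1$, and set
\[D_k=\{|s|<\rho',\ e^{-k\delta}<|x|<e^{k\delta}\},\qquad k=1,2,3.\]
We may assume that $g$, and the $h_{\lambda'}$ with $|\lambda'|<|\lambda|$, are
holomorphic on $D_3$. Take $R>2|z_0|/\delta$. For $|t|\geq R/2$, the substitutions
$x\mapsto xe^{\pm z_0/t}$ then map $D_k$ into $D_{k+1}$.

Call a family of series, depending measurably on $t$, {\it tame on $D_k$} if its
members are holomorphic on $D_k$, and bounded on compact subsets uniformly in
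$t$. Tameness is preserved by products, by brackets and by the integral operator
\eqref{eq:Cauchy}.

Let $Y^0_\pm=\exp(\phi_\pm)e^{-Z/t}$ and $P^0=\exp(\phi_\infty)e^{-Z/t}$ be the
reductions of $Y_\pm$ and $P$ modulo $\n$. The differential equation reads
$t^2\partial_t\phi_\pm=[Z,\phi_\pm]+th_0$. If $h_0=\sum_{j\neq0}c_js^{|j|}x^j$, its solution
with the required limit at $0$ is
\[\phi_\pm(t)=\sum_{j\neq0}c_js^{|j|}x^j\int_r\frac{e^{-w/t}}{w-jz_0}\,dw,\]
where $r$ is whichever of the two rays at angle $3\eta/2$ from $\pm\R_{>0}$ is
closer to $t$. The integrals are $O(t)$, uniformly in $j$, on the sectors of
\ref{ss:BTL}. Hence $\phi_\pm$ is tame on $D_3$, for $t$ in a bounded part of its
sector. Moreover,
\begin{align*}
\phi_\infty&=\phi_+-h_0(s,xe^{-z_0/t})\log t\\
&=\phi_-+L(sxe^{-z_0/t})-h_0(s,xe^{-z_0/t})\log t,
\end{align*}
so $\phi_\infty$ is tame on $D_2$ for $|t|=R/2$. Its coefficients are holomorphic
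outside this circle, by \ref{ss:infinity}. By Cauchy's formula, $\phi_\infty$ is
therefore holomorphic on $\{R/2<|t|\leq\infty\}\times D_2$.

It follows that $\Ad(P^0(t))$ acts on the coefficient of $y^\lambda$ by an operator
\begin{equation}\label{eq:Pt}
(\Pi_t\psi)(s,x)=e^{q(t,s,x)}\,\psi(s,xe^{-z_0/t}),
\end{equation}
where $q=m|\lambda|\,x\partial_x\phi_\infty-Z(\lambda)/t$ is holomorphic on the same set.
The action of $\Ad(Y^0_\pm)$ has the same form, with $\phi_\pm$ in place of $\phi_\infty$.

\subsection{The singular part of $f_\lambda$}\label{le:singular}

Let $\Av$ denote the average over $R\leq|t|\leq2R$, $0\leq\theta\leq2\pi$, with respect
to the probability measure $-\chi'(|t|)\,d|t|\,d\theta/2\pi$.

\begin{lemma}
Modulo a function holomorphic on $D_2$,
\[f_\lambda\equiv\Pi_\infty h_\lambda+
\mu\Av\Big(\Pi_t\Big(\frac{t^\mu-1}{\mu}\,h_\lambda\Big)\Big).\]
\end{lemma}
\begin{proof}
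Define functions with values in $\exp(\n)$ by
\begin{gather*}
V_0=\exp\big(\chi_-\Ad(S^0_+)^{-1}\xi^-\big)\exp(\chi_+\xi^+),\qquad
V_\infty=t^{-h_0}t^h,\\
V=\exp\big(\chi\log(V_0V_\infty^{-1})\big)\,V_\infty.
\end{gather*}
We claim that $N=Y^0_+V$ is a model solution. Put $M^0=S^0_-S^0_+$. Between
$\theta=0$ and $\theta=2\pi$, both $V_0$ and $V_\infty$ change by the rule
$V\mapsto(M^0)^{-1}VM$. So then does $V$, and $N$ extends smoothly with monodromy
$M$. For $|t|\geq2R$ we have $N=P^0t^h$. For $|t|\leq R$, \eqref{eq:jumps} gives
\[U=Y_\pm\exp(-\chi_\pm\xi^\pm)(Y^0_\pm)^{-1},\]
with the upper sign for $0\leq\theta\leq\pi/2+\eta$ and the lower one for
$\pi/2+\eta\leq\theta\leq3\pi/2+\eta$. For the remaining $\theta$, $U$ is the value of
$Y_+(Y^0_+)^{-1}$ at $e^{-2\pi i}t$. In each case $U\to1$ by \eqref{eq:decay}, which
proves the claim.

For $|t|\leq R$ we have $B=-\sum_\pm\db\chi_\pm\Ad(Y^0_\pm)\xi^\pm$. Its components are
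tame on $D_2$, by \eqref{eq:decay}, \ref{ss:abelian} and the assumptions on $\xi^\pm$.
For $R\leq|t|\leq2R$ we have
\[B=-\Ad(P^0t^{h_0})\big((\db V)V^{-1}\big).\]
By \ref{ss:Magnus}, the components $B_{\lambda'}$ with $|\lambda'|<|\lambda|$ are again tame
on $D_2$. In the $\lambda$--component, $h_\lambda$ cannot occur inside a bracket of
elements of $\n$. Thus \eqref{eq:Magnus} gives, modulo tame terms,
\[(\log V)_\lambda\equiv(1-\chi)\frac{1-t^{-\mu}}{\mu}\,h_\lambda,\qquad
B_\lambda\equiv\db\chi\cdot\Pi_t\Big(\frac{t^\mu-1}{\mu}\,h_\lambda\Big).\]

Now $u=\log U$ lies in $\n$, and \eqref{eq:dbar} reads $\db u=B+\frac12[u,B]+\cdots$.
By \eqref{eq:Cauchy} and induction, $u_{\lambda'}$ is tame on $D_2$ for
$|\lambda'|<|\lambda|$, and so is $\db u_\lambda-B_\lambda$. Since
$\db\chi=\frac12\chi'(|t|)e^{i\theta}$, it follows that
\[u_\lambda(\infty)\equiv\frac1\pi\int B_\lambda(w)\,\frac{dA(w)}{w}
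\equiv-\Av\Big(\Pi_t\Big(\frac{t^\mu-1}{\mu}\,h_\lambda\Big)\Big).\]
Finally $P(\infty)=U(\infty)P^0(\infty)$, so that \eqref{eq:f and h} yields
$f_\lambda\equiv\Pi_\infty h_\lambda-\mu\,u_\lambda(\infty)$.
\end{proof}

\subsection{Proof of (2)}

Let $v(x)$ be a Laurent polynomial. Multiply the formula of Lemma
\ref{le:singular} by $v\,dx/x$, integrate over $|x|=1$, and replace $x$ by
$xe^{z_0/t}$ under the average. By the hypothesis on $f_\lambda$, we find that the
germ at $s=0$ of
\begin{equation}\label{eq:period}
\int_{|x|=1}w_v(s,x)\,h_\lambda(s,x)\,\frac{dx}{x}
\end{equation}
extends holomorphically to $|s|<\rho'$. Here $w_v$ is the holomorphic function on $D_1$
given by
\[w_v=v\,e^{q(\infty)}+\Av\Big(\frac{t^\mu-1}{\mu}\,\Theta\Big),\qquad
\Theta(t,s,x)=(v\mu e^{q(t)})(s,xe^{z_0/t}).\]

Expand $\Theta=\sum_{j\geq0}\Theta_j(s,x)t^{-j}$, and note that $\Theta_0=v\mu e^{q(\infty)}$.
At a point $(s,x)$ where $\mu$ is a non--zero integer $j$, the average can be computed:
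\begin{equation}\label{eq:weight}
w_v=\Theta_j/j\quad\text{if $j>0$},\qquad w_v=0\quad\text{if $j<0$}.
\end{equation}
Since $z_0\mu e^q\neq0$ there, the order of vanishing of $\Theta$ at $t=\infty$ equals that of
$v$ at $x$. For $j>0$, it follows that $w_v\neq0$ if $v$ vanishes at $x$ to order exactly
$j$, and $w_v=0$ if it vanishes to higher order.

Suppose now that $h_\lambda$ is not holomorphic at a point $(s_1,x_1)\in X_\rho$ where
$\mu=j>0$. By Lemma \ref{ss:one-sided}, the divisor $\mu=j$ is locally a reduced graph
$s=s(x)$, where $s(x)$ is non--constant, and real for $|x|=1$. The function $g$ does
not vanish identically on it. After moving $x_1$ slightly along the circle, we may
therefore assume that $g(s_1,x_1)\neq0$, that $|s_1|<\rho'$, and that no non--zero integer
is a critical value of $\mu(s_1,\cdot)$ on the circle.

By the same lemma, the polar set of $h_\lambda$ meets $|x|=1$ only for real $s$ bounded
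away from $0$. The integral \eqref{eq:period} is thus holomorphic on the disc $|s|<\rho'$
with two real slits removed. This is a connected set containing $0$, so the limits of
the integral at $s_1$ from above and below must agree.

Let $x_1,\ldots,x_k$ be the points of the circle where $\mu(s_1,\cdot)\in\IZ\setminus\{0\}$.
They move holomorphically with $s$ and with non--zero speed, and they stay on the
circle for real $s$. Each of them therefore crosses the circle when $s$ crosses the
real axis. The difference of the two limits is
\[2\pi i\sum_{l=1}^k\pm\,w_v(s_1,x_l)
\operatorname*{Res}_{x=x_l}\Big(h_\lambda(s_1,x)\frac{dx}{x}\Big),\]
because the poles are at most simple. Choose $v$ to vanish to order exactly $j$ at
$x_1$, and to high order at $x_2,\ldots,x_k$. By \eqref{eq:weight}, precisely one term
of the sum is non--zero. This contradiction proves (2).\qed


\section{Divergence}\label{se:divergence}

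We apply Proposition \ref{pr:poles} twice in this section. Theorem \ref{th:terms}
only needs the case $|\lambda|=1$, whereas Theorem \ref{th:main} needs all $\lambda$.

\subsection{Proof of Theorem \ref{th:terms}}\label{ss:proof terms}

If $\Omega$ is not coupled, the $\epsilon_\alpha$ commute, and (1) follows because
\eqref{eq:Joyce} is a Lie series.

Otherwise, choose $\gamma,\beta_0$ with $\Omega(\gamma)\Omega(\beta_0)\neq0$ and
$\pr{\gamma}{\beta_0}>0$. Take each to be the shortest class on its ray in $\Gamma$ for which
$\Omega\neq0$. Then $\DT(\gamma)=\Omega(\gamma)\neq0$. For a large prime $k$, the number
$\DT(k\beta_0)$ differs from $\Omega(\beta_0)/k^2$ by a $k$--adic integer, and is therefore
non--zero. Hence there are classes $\beta$ with $\DT(\beta)\neq0$ and with
$m=\pr{\gamma}{\beta}$ as large as we please. Fix one with $m\geq4$ and $m|\DT(\gamma)|>4C$.

Consider the Lie algebra of \ref{ss:one-sided} with $p=1$ and $\beta_1=\beta$, and the Stokes data
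\[\epsilon=sx+s/x+y.\]
The coefficient of $s^nx^jy$ in the resulting $f$ comes from a single multiset $\bm$. It
consists of $\beta$, of $(n+j)/2$ copies of $\gamma$ and of $(n-j)/2$ copies of $-\gamma$. Up to
sign, $F(\bm)$ is this coefficient times $\DT(\gamma)^n\DT(\beta)$. It is therefore enough to
find a $j$ for which the coefficient of $x^j$ in $f_1$ has radius of convergence less than
$4/m$. We may then take $\alpha=\beta+j\gamma$.

Rotate $Z$ so that $\operatorname{Im}Z(\gamma)>0$ and $Z(\beta)\notin\R$, and let $\pm$ be the sign
of $\operatorname{Im}Z(\beta)$. Then $S_\mp=\exp(sx^{\mp1})$. According to the order of the rays,
$S_\pm$ is one of
\[\exp(sx^{\pm1})\exp(y),\qquad\exp(y)\exp(sx^{\pm1}),\qquad\exp(sx^{\pm1}+y).\]
We are thus in the situation of \ref{ss:one-sided} with $L(z)=z$, and $\xi^\pm_1$ is the value of
$1$, $e^{-z}$ or $(1-e^{-z})/z$ at $z=\pm msx^{\pm1}$. By \ref{ss:Magnus}, the function $g$ of
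Proposition \ref{pr:poles} is $\xi^\pm_1$ times an exponential. It does not vanish
identically on the curve
\[\mu=ms(x-1/x)/2\pi i=1,\]
along which $sx^{\pm1}$ is non--constant. So $h_1$ is not holomorphic at the point
$(\pi/m,i)$ of this curve. Proposition \ref{pr:poles}, with $\rho=\pi/m$ and $\rho_0=4/m$,
now provides the required $j$.\qed

\subsection{Reduction to three quivers}\label{ss:reduction}

Assume for the rest of this section that $Q$ violates condition (4) of Theorem
\ref{th:main}, but satisfies (1) or (3). We shall derive a contradiction.

The quiver $Q$ has a full subquiver which is a Kronecker quiver with $m\geq2$ arrows,
or of type $A_3$, or an acyclic triangle with single arrows. Indeed, if the first two do not
occur, any two vertices of a component are joined by exactly one arrow. If there are
four or more vertices, one of them is the source of two arrows, and these lie in an
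acyclic triangle. Conditions (1) and (3) pass to full subquivers, by (Q1) and by setting
the other $s_i$ to zero. We may therefore assume that $Q$ is one of these three
quivers.

Number the vertices $1,\ldots,n$ as in (Q2), and let $o$ be a vertex adjacent to all the
others. Put $\gamma=\gamma_o$ and
\[(\beta_1,\ldots,\beta_p)=(\gamma_{o+1},\ldots,\gamma_n,-\gamma_1,\ldots,-\gamma_{o-1}).\]
Then $\pr{\gamma}{\beta_i}=m$ for all $i$, where
\begin{equation}\label{eq:cases}
\text{either}\quad p=1,\ m\geq2\qquad\text{or}\qquad
p=2,\ m=1,\ b=\pr{\beta_1}{\beta_2}\in\{0,1\}.
\end{equation}
The monomials $s^dx^\alpha$ such that $\alpha_i<d_i$ for some $i>o$, or $-\alpha_i<d_i$ for some
$i<o$, span an ideal. The quotient by it is the Lie algebra of \ref{ss:one-sided}, with
$s=s_o$, $x=x_o$ and $y_i=s^{\beta_i}x^{\beta_i}$. We work in this quotient from now on. By (Q2),
\[S_+=E_\gamma\Psi_+,\qquad S_-=\Psi_-E_{-\gamma},\qquad
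\Psi:=\Psi_+\Psi_-=E_{\beta_1}\cdots E_{\beta_p},\]
where $\Psi_\pm$ collects the factors with $\beta_i\in\pm\IN^I$. The assumptions of
\ref{ss:one-sided} hold with $L(z)=-\Li_2(-z)$. It is convenient to set
\[M'=\Psi_-^{-1}M\Psi_-=E_{-\gamma}E_\gamma\Psi,\qquad
h'=\frac1{2\pi i}\log M'=\Ad(\Psi_-)^{-1}h.\]

\begin{lemma}
There is a $\rho>0$ such that every $h'_\lambda$ is $\rho$--regular.
\end{lemma}
\begin{proof}
It suffices to prove this for $h$, since $h_\lambda-h'_\lambda$ is a sum of brackets of monomials
in the $y_i$ with components of $h$ of lower degree in $y$. Under (3) the claim is
clear.

Assume (1), with radius $\rho_0\leq1$, and let $\rho<\rho_0$. The coefficient of $x^j$ in $f_\lambda$
is a Taylor coefficient of $f^{j\gamma+\lambda}$ with respect to the variables $s_i$, $i\neq o$. It
therefore converges for $|s|<\rho_0$. We argue by induction on $|\lambda|$. By Proposition
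\ref{pr:poles}, only the poles at which $\mu$ is a negative integer need to be excluded.

The involution of $\Gamma$ given by $\gamma\mapsto-\gamma$ and $\beta_i\mapsto\beta_{p+1-i}$ reverses
the form. It induces an anti--automorphism $\vartheta$ of $\g$ and of $G$, which fixes
$E_{-\gamma}E_\gamma$ and $\Psi$. Thus $\vartheta(M')=\Psi M'\Psi^{-1}$, and $\vartheta(h')=\Ad(\Psi)h'$. By the
inductive hypothesis, $h_\lambda(s,x)-h_{\vartheta\lambda}(s,1/x)$ is therefore $\rho$--regular. Since
$\nu(s,1/x)=-\nu(s,x)$, a pole of $h_\lambda$ on $X_\rho$ with $\mu<0$ would give a pole of
$h_{\vartheta\lambda}$ on $X_\rho$ with $\mu>0$, and there are none.
\end{proof}

\subsection{A curve of periodic points}\label{le:curve}

Fix a number $0<s<\rho$, and let $\Phi$ be the birational map whose pull--back is
$\Ad(M')$. By \eqref{eq:E}, $\Phi$ is obtained by performing the following steps in order.
The variable $y_2$ and the last step are omitted if $p=1$.
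\begin{equation}\label{eq:steps}
\begin{aligned}
&\text{(a)}\quad y_i\mapsto y_i\,T(x)^m,&&\text{where }T(x)=(1+sx)/(1+s/x),\\
&\text{(b)}\quad x\mapsto x(1+y_1)^{-m},&&y_2\mapsto y_2(1+y_1)^b,\\
&\text{(c)}\quad x\mapsto x(1+y_2)^{-m},&&y_1\mapsto y_1(1+y_2)^{-b}.
\end{aligned}
\end{equation}
If $p=2$, the function $x^by_2/y_1$ is Poisson central, and each step preserves it.

\begin{lemma}
The map $\Phi$ has a periodic point with coordinates in $\C((\tau))$, such that $x\notin\C$ and
$y_i\neq0$, and such that $x^by_2/y_1\in\C^*$ if $p=2$. All the factors in \eqref{eq:steps} are
finite and non--zero along its orbit.
\end{lemma}
\begin{proof}
By Lemma \ref{ss:one-sided}, there is an $x_0$ on the unit circle such that $\kappa=m\nu(s,x_0)$
is rational and non--zero. By Lemma \ref{ss:reduction}, $\partial=\ad(h')$ defines a derivation of
$\C[[x-x_0,y_1,\ldots,y_p]]$, of the form
\[\partial x=O(y),\qquad\partial y_i=y_i\big(m\nu(s,x)+O(y)\big).\]
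It preserves the maximal ideal, and $\exp(2\pi i\,\partial)=\Phi^*$. Indeed, by \ref{ss:Magnus}, the
coefficient of each $y^\lambda$ in $\exp(2\pi i\,\partial)x$ and in $\exp(2\pi i\,\partial)y_i$ is holomorphic near $X_\rho$,
and the identity holds for the Taylor series at $s=0$.

The linear part of $\partial$ has eigenvalues $0$ and $\kappa$. It has a $\kappa$--eigenvector whose
$y$--components are all $1$, and $j\kappa$ is not an eigenvalue for $j\geq2$. We can therefore solve
recursively for a formal curve $c(\tau)$, with
\[x=x_0+O(\tau),\qquad y_i=\tau+O(\tau^2),\]
along which $\partial$ restricts to $\kappa\tau\,d/d\tau$. Then $\Phi(c(\tau))=c(\zeta\tau)$, where
$\zeta=e^{2\pi i\kappa}=T(x_0)^m$ is a root of unity. Hence $c(\tau)$ is a periodic point, and the
factors in \eqref{eq:steps} are units of $\C[[\tau]]$ along its orbit. The function $x^by_2/y_1$ is
killed by $\partial$, and is thus constant on the curve. Finally, \eqref{eq:steps} gives
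$x(\zeta\tau)/x(\tau)=1-mp\zeta\tau+O(\tau^2)$, so $x$ is not constant.
\end{proof}

\subsection{Non--existence of such curves}

We complete the proof that (1) and (3) imply (4) by showing that Lemma \ref{le:curve} is
incompatible with \eqref{eq:cases}.

Since $x$ is transcendental over $\C$, Chevalley's extension theorem gives a valuation $\val$ on
$\C((\tau))$, trivial on $\C$ and with values in some ordered abelian group, such that
$\val(1+sx)>0$. Then $\val(x)=0$, and $\val(T(x))>0$ because $s^2\neq1$. If $p=2$, we have
\begin{equation}\label{eq:y2}
\val(y_2)=\val(y_1)-b\val(x)
\end{equation}
at every step of the orbit. In particular, the $y_i$ initially have the same valuation.

Suppose first that $\val(y_i)\geq0$. Step (a) strictly increases this valuation, after which steps
(b) and (c) multiply all coordinates by elements congruent to $1$. The next point of the orbit
thus again satisfies $\val(1+sx)>0$, and has a larger value of $\val(y_i)$. This continues
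forever, contradicting periodicity.

Suppose next that $\val(y_i)=-k<0$, and follow the orbit backwards. Note that
$\val(T(x))=\val(x)$ whenever $\val(x)<0$. If $p=1$, undoing (b) gives $\val(x)=-mk$, and
undoing (a) then gives
\[\val(y_1)=(m^2-1)k>0.\]
If $p=2$, undoing (c) gives $\val(x)=-k$ and $\val(y_1)=-(1+b)k$. Undoing (b) gives
$\val(x)=-(2+b)k$, and undoing (a) then gives $\val(y_1)=k>0$. By \eqref{eq:y2},
$\val(y_2)>0$ as well.

In both cases, the preceding point of the orbit satisfies $\val(x)<0<\val(y_i)$. At such a
point, undoing (c) and (b) changes no valuations, while undoing (a) strictly increases
$\val(y_i)$. This too continues forever, which is the desired contradiction.\qed

\begin{remark}
For $A_2$ one has $p=m=1$, and the backward orbit arrives at $\val(y_1)=0$. The factor
$1+y_1$ can then cancel the pole of $x$. This is where the argument breaks down.
\end{remark}


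\section{Convergence}\label{se:convergence}

In this section, we show that condition (4) of Theorem \ref{th:main} implies (3) and (2).
We return to the notation of \ref{ss:quivers}.

By (Q1), the Stokes data of different components of $Q$ lie in commuting subalgebras, so
$f$ and $h$ are sums over the components. The quivers $A_1$ and $A_2$ are full subquivers of
the oriented triangle. We may thus assume that $Q$ is the triangle, and that $S_+$ is given
by (Q3).

\subsection{A first integral}\label{le:integral}

Put $a=s_1x_1$, $b=s_2x_2$, $c=s_3x_3$ and $a'=s_1/x_1$, $b'=s_2/x_2$, $c'=s_3/x_3$. Let
\[K=\sum_{\text{cyc}}\big(a+a'+ab+a'b'+a'b+aa'b+a'bb'\big),\]
where the sum is over the three cyclic permutations of the letters $a,b,c$.

\begin{lemma}
We have $\Ad(S_+)\,\iota(K)=K$. Consequently, $\Ad(M)$ fixes $\iota(K)$.
\end{lemma}
\begin{proof}
The automorphism $\Ad(E_{\gamma_1})$ multiplies $b,c'$ by $1+a$, divides $b',c$ by $1+a$, and
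fixes $a,a'$. Sorting the terms of $K$ accordingly gives
\[K=(b+c')(1+a)(1+a')+K_0+K_1+b'c,\]
where
\begin{align*}
K_0&=a+a'+bc+b'c'+acc'+a'bb',\\
K_1&=b'+c+a'b'+ac+b'cc'+bb'c.
\end{align*}
Hence $K=\Ad(E_{\gamma_1})\tilde K$, where
\begin{align*}
\tilde K&=(b+c')(1+a')+K_0+(1+a)K_1+(1+a)^2b'c\\
&=(a+c')(1+b')(1+ac)+(a'+c)(1+b')(1+b)+K_2
\end{align*}
and $K_2=b+a'c'+b'(1+aa'+cc')+ac(2+2b'+bb')$.

Let $*$ denote the exchange of the letters $a$ and $c$. The automorphism
$\Ad(E_{\gamma_2}E_{\gamma_1+\gamma_3})$ multiplies $a,c'$ by $(1+ac)/(1+b)$, divides $a',c$ by the same
factor, and fixes $b,b'$. Both it and $*$ fix $K_2$, so it maps $\tilde K^*$ to $\tilde K$. Next,
$\Ad(E_{\gamma_3})$ is the conjugate of $\Ad(E_{\gamma_1})^{-1}$ by $*$, and therefore maps $K^*$ to
$\tilde K^*$. Altogether $\Ad(S_+)K^*=K$, and $K^*=\iota(K)$ by inspection.

Applying $\iota$ gives $\Ad(S_-)K=\iota(K)$, and the last claim follows.
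\end{proof}

\subsection{Convergence of $h$}\label{pr:h}

\begin{prop}
For the oriented triangle, $h$ is convergent.
\end{prop}
\begin{proof}
Substitute $s=\lambda\hat s$, with $\lambda\in\C$ and $\hat s\in\C^3$, and write $h=\sum\lambda^nh_n(\hat s,x)$.
The function $k=\iota(K)/\lambda$ is holomorphic in $(\lambda,\hat s,x)$, and equals
$\sum\hat s_i(x_i+1/x_i)$ at $\lambda=0$. We work near a point $(0,\hat s^0,x^0)$ where the vector field
$\ad(k)$ does not vanish. There is a holomorphic function $\tau$ near this point with $[k,\tau]=1$.
Together with $k$ and the central function $z=x_1x_2x_3$, it gives local coordinates on the
torus.

The birational map defined by $M$ is the identity at $\lambda=0$. It preserves $z$, the Poisson
bracket and, by Lemma \ref{le:integral}, the function $k$. It therefore has the form
$\tau\mapsto\tau+\psi$, with $[k,\psi]=0$ and $\psi=O(\lambda)$. Thus it is the time one flow of the
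holomorphic vector field $\psi\ad(k)$. An automorphism congruent to the identity modulo $\lambda$
has only one logarithm which is divisible by $\lambda$. Hence $2\pi i\ad(h)=\psi\ad(k)$, as series in
$\lambda$.

It follows that the polynomials $(x_1x_2x_3)^n[h_n,x_i]/x_i$ in $(\hat s,x)$ are bounded by $C^n$ on a
fixed polydisc centred at $(\hat s^0,x^0)$. Their degrees are at most $7n$. By the Cauchy estimates at
the centre and re--expansion at the origin, their coefficients are bounded by $C_1^n$. These
coefficients are the numbers $\pr{\alpha}{\gamma_i}h_{d,\alpha}$ with $|d|=n$. This bounds $h_{d,\alpha}$ unless
$\alpha$ lies in the kernel of the form.

Finally, the monomials whose weight is not in the kernel span a Lie subalgebra, because
$\pr{\alpha}{\beta}=0$ if $\alpha+\beta$ is in the kernel. It contains the logarithms of the eight factors of
$M$, and hence contains $h$.
\end{proof}

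\subsection{Convergence of $f$}

The following completes the proof of Theorem \ref{th:main}.

\begin{prop}
If $S_+$ is a finite product of elements $E_\beta$ with $\beta\in\IN^I$, and $h$ is convergent, then
$f$ is convergent.
\end{prop}
\begin{proof}
For $g\in G$ and $0\leq c\leq1$, let $g^{[c]}$ be the result of replacing $s$ by $cs$, so that
$g^{[0]}=1$. Take $R=1$, and set
\[g(\theta)=S_-^{[\chi_-]}S_+^{[\chi_+]},\qquad
N=e^{-Z/t}\,\big(g(\theta)\,t^{-h}\big)^{[\chi]}\,t^h.\]
Since $g=1$ near $\theta=0$ and $g=M$ near $\theta=2\pi$, the function $g(\theta)t^{-h}$ is smooth and
single--valued. For $|t|\geq2$ we have $N=e^{-Z/t}t^h$. For $|t|\leq1$ we have
\[U=Y_\pm\big(S_\pm^{[\chi_\pm]}\big)^{-1}e^{Z/t}\qquad\text{or}\qquad U=Y_+(e^{-2\pi i}t)\,e^{Z/t},\]
in the three ranges of $\theta$ used in \ref{le:singular}, so $U\to1$ by \eqref{eq:decay}. Thus $N$ is a
model solution, and $U(\infty)=P(\infty)$.

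We claim that, for some $\rho>0$, the series $b_i(t,s,x)=[B(t),x_i]/x_i$ are holomorphic and bounded,
uniformly in $t$, on
\[|s_j|<\rho,\qquad e^{-3}<|x_j|<e^3.\]
For $1\leq|t|\leq2$, $N$ acts on the torus as a finite composition of a translation and of
holomorphic maps which are the identity at $s=0$. The latter are the birational maps defined by
$S_\pm$ and flows of $h$, with $s$ rescaled. All of these depend smoothly on $(|t|,\theta)$, which
ranges over a compact set, so the claim holds there. For $|t|\leq1$, $B$ vanishes unless
$\theta\in I_\pm$. In that case, \eqref{eq:E} shows that $b_i$ is $\db\chi_\pm$ times a function of $\chi_\pm\in[0,1]$
and of the quantities
\[s_jx_j^{\pm1}e^{\mp Z(\gamma_j)/t}.\]
This function is holomorphic, and vanishes, when these quantities are zero. The claim now follows
from \eqref{eq:decay}.

Write $\Ad(U(t))x_i=x_ie^{u_i(t)}$, with $u_i(t)\in\g$. Since $\Ad(U)$ is an automorphism of the
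commutative algebra $\C[\Gamma][[s]]$, equation \eqref{eq:dbar} becomes $\db u_i=b_i(t,s,xe^u)$. By
\eqref{eq:Cauchy},
\begin{equation}\label{eq:integral}
u_i(t)=\frac1\pi\int_{|w|\leq2}b_i\big(w,s,xe^{u(w)}\big)\left(\frac1{t-w}+\frac1w\right)dA(w).
\end{equation}
The $b_i$ vanish at $s=0$. Hence \eqref{eq:integral} has only one solution in formal power series
in $s$. For the same reason, the $b_i$ and their derivatives in $x$ are $O(|s|)$. If $s$ is small and
$e^{-1}<|x_j|<e$, the right--hand side of \eqref{eq:integral} is therefore a contraction of the unit
ball of $C(\IP^1,\C^I)$. Its fixed point is holomorphic in $(s,x)$, being a uniform limit of iterates.
The Taylor series of the fixed point solves \eqref{eq:integral}, and so equals $u$.

Thus the $u_i(\infty)$ are convergent. By \eqref{eq:f and h}, so is $f=h(s,xe^{u(\infty)})$.
\end{proof}


\section{The half--monodromy}\label{se:unit}

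In this section, we prove Theorem \ref{th:unit}. By (Q1), we may assume that $Q$ has two
vertices, with $\pr{\gamma_1}{\gamma_2}=m\geq1$.

\subsection{The Hessian of $f$}\label{le:Hessian}

Let $u,v\in\C[[s_1,s_2]]$ be the solution, with constant terms $1$, of\footnote{These equations are
familiar from the ultraviolet limit of the thermodynamic Bethe ansatz \cite{Za}.}
\[u^2=(1+s_2v)^m,\qquad v^2=(1+s_1u)^m,\]
and put $A_1=s_1u/(1+s_1u)$ and $A_2=s_2v/(1+s_2v)$.

\begin{lemma}
The vector field $\ad(f)$ vanishes at $x=(1,1)$. Its linear part $\Lambda$ there satisfies
\[\tr e^{\pi i\Lambda}=2-m^2A_1A_2.\]
\end{lemma}
\begin{proof}
Extend $\iota$ by $\iota(Z)=-Z$. Applying $\iota$ and $t\mapsto-t$ to $\nabla$ gives the connection with
residue $\iota(f)$, and with Stokes factors $\iota(S_{-\ell})=S_\ell$. Hence $\iota(f)=f$, which proves the first
claim. It also follows that $H(t)=\iota(H(-t))$ and $Y_-(t)=\iota(Y_+(e^{-\pi i}t))$. By \eqref{eq:jumps}
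and \eqref{eq:connection matrix},
\[S_+=\iota(C)^{-1}e^{\pi if}C.\]
The automorphisms $\iota\circ\Ad(S_+)$ and $\iota\circ\Ad(e^{\pi if})$ are therefore conjugate by $\Ad(C)$.
Each has a unique fixed point over $\C[[s]]$ congruent to $(1,1)$, since its derivative there is $-1$
modulo $s$. The traces of the derivatives at these two points agree.

For the second automorphism, the trace is $-\tr e^{\pi i\Lambda}$. The first is conjugate to the map
\[(x_1,x_2)\mapsto\left(\frac{(1+s_2x_2')^m}{x_1},\frac1{x_2'}\right),\qquad x_2'=x_2(1+s_1x_1)^m.\]
Its fixed point is $(u,1/v)$. In logarithmic coordinates, the diagonal entries of its derivative there
are $m^2A_1A_2-1$ and $-1$.
\end{proof}

\subsection{Proof of Theorem \ref{th:unit}}

The entries of $\Lambda$ are constant multiples of the series $\sum_\alpha\alpha_i\alpha_jf^\alpha(s)$. Recall that
$f_{d,\alpha}=0$ unless $|\alpha_i|\leq d_i$.

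(1) Suppose that the $f_{d,\alpha}$ are bounded. Then $m=1$, by Theorem \ref{th:main}. By Lemma
\ref{le:Hessian}, $A_1A_2=s_1s_2/uv$ is holomorphic on the unit bidisc. Hence $w=uv-s_1s_2$ is
meromorphic there. The equations for $u,v$ give $uw=v+s_2$ and $vw=u+s_1$, so that
$u=(s_1+s_2w)/(w^2-1)$ is meromorphic too. It is then holomorphic, being a root of the monic
polynomial
\[F(X,s)=(X^2-1)^2-s_2^2(1+s_1X).\]
The four functions $e_1u(e_1s_1,e_2s_2)=e_1(1+e_2s_2/2+\cdots)$, with $e_i=\pm1$, are distinct roots of
$F$. So $F$ is a product of holomorphic linear factors over the bidisc, and all its first partial
derivatives must vanish at any double root. However, at the point
\[X=\frac{i}{10},\qquad s_1=-\frac{4X}{1+3X^2},\qquad s_2^2=(1-X^2)(1+3X^2),\]
which has $|s_1|,|s_2|<1$, we find $F=\partial_XF=0$ and $\partial_{s_1}F=-s_2^2X\neq0$. This is a contradiction.

(2) Put $s_1=s_2=s$. If the sums were bounded, $A_1A_2$ would be holomorphic for $|s|<1$. Now $u=v$,
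and $z=su$ satisfies
\[s=z(1+z)^{-m/2},\qquad A_1A_2=\left(\frac{z}{1+z}\right)^2.\]
As $z$ increases from $0$ to $2/(m-2)$, $s$ increases to a value less than $1$, and $ds/dz$ tends to
zero. The derivative of $A_1A_2$ with respect to $s$ therefore tends to infinity, which is again a
contradiction.\qed


\end{document}
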